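\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tk}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wh}{Wh}
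\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Logarithmic intertwining operators at $c=1$]{Logarithmic intertwining operators at central charge one and the Takiff algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the logarithmic intertwining operators among all triples of logarithmic modules for the Virasoro vertex operator algebra $L(1,0)$. The modules need not be finitely generated or $C_1$-cofinite. The answer is given in terms of the Takiff algebra $\tk=\mathfrak{sl}_2\ltimes\mathfrak{sl}_2$, whose representations we show to describe all degenerate logarithmic $L(1,0)$-modules. The operators are constructed from Fuchsian connections on the three-punctured sphere. We obtain an exact formula and a sharp bound for their depth, and hidden logarithmic intertwining operators of every depth. Finally, we prove that the whole braided tensor category of $C_1$-cofinite $L(1,0)$-modules is a cocycle twist of the Drinfeld category of $\tk$.
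\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Logarithms enter conformal field theory when $L(0)$ acts with Jordan blocks \cite{Gu}. In vertex algebra theory they are carried by the logarithmic intertwining operators of Milas \cite{M1}, on which the tensor product theory of Huang, Lepowsky and Zhang is built \cite{HLZ}. A basic problem is therefore to find all such operators for a given vertex operator algebra.

Milas studied this problem in \cite{M3} for the Heisenberg vertex operator algebra $M(1)_a$. He attached an intertwining operator to each map of vacuum spaces $\Omega_1\ot\Omega_2\to\Omega_3$ commuting with the zero mode. He also gave sharp bounds for the \emph{depth}, the highest power of $\log x$ that occurs. The generic bound is $m_1+m_2-2$, where $m_i$ is the size of the largest Jordan block on $\Omega_i$. Runkel \cite{R} later showed, in every rank, that maps of vacuum spaces account for all the operators, and computed the braided category.

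The subalgebra $L(1,0)\subset M(1)_0$ has many more modules and intertwining operators. By restriction, Milas obtained for it a family of \emph{hidden} operators of depth one, that is, logarithmic operators for which two of the three modules are ordinary. The fusion rules of the irreducible modules $L(1,n^2/4)$ are computed in \cite{DG}, \cite{M2}, and extensions with diagonalizable $L(0)$ are studied in \cite{M2}, \cite{BNW}. The category $\cO_1$ of $C_1$-cofinite modules is a braided tensor category \cite{CJORY}, and it is rigid (see \cite{Mc2}). Its semisimple objects form a twist of $\mathrm{Rep}\,SL_2$ \cite{Mc1}, \cite{MY}. To our knowledge, neither the whole of $\cO_1$ nor the intertwining operators among general logarithmic modules have been determined.

In this paper we determine both. The vacuum space is replaced by a module $N$ for the Takiff algebra $\tk=\mathfrak{sl}_2\ltimes\mathfrak{sl}_2$. Let $\cL$ be the sum of the two level one integrable $\widehat{\mathfrak{sl}}_2$-modules. We define a Virasoro action on
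$$F(N)=(\cL\ot N)^{SL_2}$$
and prove the following.
\begin{itemize}
\item Every logarithmic $L(1,0)$-module is the direct sum of modules induced from generic weights and of a module $F(N)$, and $F$ is fully faithful (Theorem \ref{equiv}).
\item The space of logarithmic intertwining operators among any three logarithmic modules is given by explicit formulas (Theorem \ref{main}, our main result). For instance, if one of the $N_i$ is finite-dimensional, then
$$I\binom{F(N_3)}{F(N_1)\ F(N_2)}\cong\Hom_\tk(N_1\ot N_2,N_3).$$
\item If $W_1,W_2\in\cO_1$ have Loewy lengths $\ell_1,\ell_2$, then every operator defined on $W_1\ot W_2$ has depth at most $\ell_1+\ell_2-2$. For all $\ell_1,\ell_2$ the bound is attained with $W_1$ and $W_2$ ordinary (Theorem \ref{depththm}).
\item The braided tensor category $\cO_1$ is a twist of the Drinfeld category of $\tk$ (Theorem \ref{braided}).
\end{itemize}
These results concern central charge one only.

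Here is an example. Let $V(\eta)$ be the Verma module of lowest weight $\eta$, and let $W=V(1/4)/V(25/4)$, an ordinary module of length two. Then $W=F(N)$, where $N=\C^2\oplus\C^4$ and the abelian ideal of $\tk$ maps $\C^2$ onto $\C^4$. The fusion product $W\boxtimes W$ is $F(N\ot N)$. On it $L(0)$ has Jordan blocks of size three, and the universal intertwining operator involves $\log^2x$.

Several ideas come from elsewhere. The deformation of $L(n)$ that defines $F$ is a version of Li's $\Delta$-operator \cite{Li}, which was used to build logarithmic modules in \cite{AM}. Feigin and Lentner (see \cite{FL} and the references there) deform $\cL$ by connections. They find Verma modules and Jordan blocks for nilpotent residues, and they ask for a tensor product based on connections on the three-punctured sphere. The link between $c=1$ conformal blocks and Fuchsian systems is familiar from \cite{GIL}, \cite{ER}, \cite{ILT}. The last section adapts Drinfeld's uniqueness argument for associators \cite{Dr}.

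The paper is organized as follows. Section 1 recalls the definitions. Sections 2 and 3 introduce $\tk$ and $F$, and Section 4 treats gauge transformations. Intertwining operators are classified in Section 5 and modules in Section 6. Section 7 deals with depth and hidden operators, and Section 8 with the braided structure.

\section{Logarithmic intertwining operators and coinvariants}

A \emph{logarithmic module} is a Virasoro module of central charge $1$ which is a direct sum of finite-dimensional generalized $L(0)$-eigenspaces, with weights in finitely many sets $\eta+\N$. These are the logarithmic $L(1,0)$-modules of \cite{M3}. The locally nilpotent part $\nu$ of $L(0)$ is a module endomorphism, and the module is \emph{ordinary} if $\nu=0$. We write $W'$ for the contragredient of $W$.

For a $\C[L(0)]$-module $U$, let $V(U)$ be the induced module with lowest space $U$. Put $L_n=L(1,n^2/4)$ for $n\in\N$, and call $\eta$ \emph{generic} if it is not of the form $n^2/4$. The Verma module $V(\eta)$ is irreducible for generic $\eta$, and there are exact sequences \cite{KR}
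$$0\to V((n+2)^2/4)\to V(n^2/4)\to L_n\to0.$$

A \emph{logarithmic intertwining operator} of type $\binom{W_3}{W_1\,W_2}$ is a linear map $\cY:W_1\ot W_2\to W_3[\log x]\{x\}$ satisfying the truncation condition, the $L(-1)$-derivative property and the Jacobi identity \cite{HLZ}. These maps form a space $I\binom{W_3}{W_1\,W_2}$. The \emph{depth} of $\cY$ is the supremum of the exponents of $\log x$ in $\cY$.

Give the points $z_1=1$, $z_2=0$, $z_3=\infty$ the coordinates $t=z-1$, $t=z$, $t=1/z$. For $\xi=\sum\xi_nt^{n+1}\partial_t$ put $T[\xi]=\sum\xi_nL(n)$. The Lie algebra $\mathfrak v=\C[z^{\pm1},(z-1)^{-1}]\partial_z$ acts on a tensor product of three restricted modules by $\sum_iT_i[\xi]$. The subscript means that we expand at $z_i$ and act on the $i$-th factor. Set
$$H(W_1,W_2,W_3)=(W_1\ot W_2\ot W_3)/\mathfrak v(W_1\ot W_2\ot W_3).$$
In each variable $H$ is right exact and commutes with direct sums. M\"obius transformations show that it is symmetric up to natural isomorphism.

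Logarithmic intertwining operators correspond bijectively to $P(1)$-intertwining maps \cite[Section 4]{HLZ}, and the Jacobi identity need only be imposed for the generator $\omega$ of $L(1,0)$. This gives the following standard description.

\begin{proposition}\label{blocks}
For logarithmic modules, $H(W_1,W_2,W_3)^*\cong I\binom{W_3'}{W_1\,W_2}$. The operator attached to $\beta$ is given on vectors $w_i$ of generalized weight $\eta_i$ by
\begin{equation}\label{xdep}
\langle w_3,\cY(w_1,x)w_2\rangle=x^{\eta_3-\eta_1-\eta_2}\,\beta\bigl(e^{(\nu_3-\nu_1-\nu_2)\log x}\,w_1\ot w_2\ot w_3\bigr).
\end{equation}
In particular, $\depth\cY=\sup\{k:\beta\circ(\nu_3-\nu_1-\nu_2)^k\ne0\}$.
\end{proposition}

We need two more known facts.

\begin{lemma}\label{verma}
{\rm(i)} $H(V(U_1),V(U_2),V(U_3))=U_1\ot U_2\ot U_3$. Hence $\dim H(W_1,W_2,W_3)\le l_1l_2l_3$ if each $W_i$ has a filtration by $l_i$ Verma modules.

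{\rm(ii)} $H(L_n,V(\sigma_2^2),V(\sigma_3^2))=0$ unless $\sigma_3^2=(\sigma_2+j)^2$ for some $j\in\{-\frac n2,-\frac n2+1,\dots,\frac n2\}$.
\end{lemma}

\begin{proof}
The sheaf of vector fields vanishing at the three points has degree $-1$, so it has no cohomology. Thus $\mathfrak v$ maps isomorphically onto $\bigoplus_{i=1}^3\C((t))\partial_t/t\C[[t]]\partial_t$. By the PBW theorem, $\bigotimes V(U_i)$ is a free $U(\mathfrak v)$-module on $\bigotimes U_i$, which gives (i). Part (ii) follows from the Feigin--Fuchs projection formula (\cite{FF}, see also \cite{M2}). It says that the class of the singular vector of level $n+1$ in $H(V(n^2/4),V(\sigma_2^2),V(\sigma_3^2))=\C$ is a nonzero multiple of $\prod_j(\sigma_3^2-(\sigma_2+j)^2)$.
\end{proof}

\section{The Takiff Lie algebra}

Let $G=SL_2(\C)$ and $\g=\mathfrak{sl}_2$, with standard basis $e,h,f$ and form $(a,b)=\mathrm{tr}(ab)$. Sums over $a$ run through an orthonormal basis of $\g$. Let $E_n$ be the irreducible $G$-module of forms of degree $n$ in $v_+,v_-$, with $e=v_+\partial/\partial v_-$ and $f=v_-\partial/\partial v_+$. For a $G$-module $N$, put $N[n]=(E_n\ot N)^G$, and let $N_{(j)}$ be the $h$-eigenspace with eigenvalue $j$.

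The Takiff algebra $\tk$ is spanned by two copies $J_a$, $P_a$ of $\g$, with
$$[J_a,J_b]=J_{[a,b]},\qquad[J_a,P_b]=P_{[a,b]},\qquad[P_a,P_b]=0.$$
We identify $P_a$ with the function $(a,\cdot)$. Then the $P_a$ generate the algebra $\C[\g]$ and its augmentation ideal $\m$, and
$$P=\sum_aa\ot P_a=P_+e+ph+P_-f\in\g\ot\C[\g]$$
is the identity map of $\g$. The elements
$$q=\tfrac12(P,P)=p^2+P_+P_-,\qquad y=\sum_aP_aJ_a,\qquad C=q-y$$
are central in $U(\tk)$.

Let $\cT$ be the category of $\tk$-modules on which the $J_a$ integrate to a locally finite action of $G$ and $q$ is locally nilpotent. We call $N\in\cT$ \emph{admissible} if every $N[n]$ is finite-dimensional. Its $G$-finite dual $N^\vee$ is then admissible too. We have $\cT=\cT^0\oplus\cT^1$, where $-1\in G$ acts on $\cT^\ve$ by $(-1)^\ve$; we call $\ve$ the \emph{parity}. The $P_a$ span an abelian ideal of $\tk=[\tk,\tk]$, so $\m$ is nilpotent on each finite-dimensional module $N$. Such a module therefore lies in $\cT$ and has radical $\m N$.

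Let $Q_n=\C[\g]\ot E_n$, graded by polynomial degree. On $Q_n$ the element $y$ acts as $P$ acts on $E_n$, and $\Hom_\tk(Q_n,N)=\Hom_G(E_n,N)$. Hence every object of $\cT$ has a presentation by direct sums of the modules
$$Q_{n,r}=Q_n/q^rQ_n.$$
Through $\g\cong E_2$ we may view $P$ as the generic quadratic form in $v_\pm$. Multiplication by it is an injective $\tk$-map $Q_{n-2}\to Q_n$. Let $D_n$ be the cokernel, with $D_0=Q_0$ and $D_1=Q_1$, and put $\bar D_n=D_n/(q,y)D_n$.

\begin{lemma}\label{takiff}
{\rm(i)} Let $n\ge1$. Then $y^2=n^2q$ on $D_n$. If $m\in n+2\N$, then $D_n[m]$ is a free $\C[y]$-module on one generator of degree $(m-n)/2$; otherwise it is zero. For $n=0$ we have $y=0$, and the same description holds with $\C[q]$ in place of $\C[y]$.

{\rm(ii)} The component of degree $k$ of $\bar D_n$ is $E_{n+2k}$, and there is an exact sequence $\bar D_{n+2}\to\bar D_n\to E_n\to0$.

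{\rm(iii)} $Q_{n,r}$ has a filtration of length $r(n+1)$ with quotients of the form $\bar D_m$.
\end{lemma}

\begin{proof}
We have $\C[\g]=\C[q]\ot\bigoplus_kE_{2k}$, with $E_{2k}$ in degree $k$. For $m\equiv n\bmod 2$, the Hilbert series of $Q_n[m]$ is therefore $(1-t^2)^{-1}\sum_{k=|m-n|/2}^{(m+n)/2}t^k$. This settles (i) for $n=0$. For $n\ge1$ it shows that $D_n[m]$ has series $t^{(m-n)/2}/(1-t)$ if $m\ge n$, and is zero if $m<n$.

The generic quadratic form is an irreducible polynomial, so $\bigoplus_nD_n$ is a domain containing $\C[\g]$. Thus $D_n$ is torsion-free. Its fibre at $P=\lambda h\ne0$ has the basis $v_\pm^n$, on which $y=\pm n\lambda$ and $q=\lambda^2$. The conjugates of these points form a dense open set, so $y^2=n^2q$. In particular $y$ is injective, and (i) follows.

The first claim of (ii) follows from (i). The module $\m\bar D_n$ is generated by $E_{n+2}$, contains no copy of $E_n$, and is killed by $q$ and $y$. It is therefore a quotient of $\bar D_{n+2}$.

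Finally, $q$ is injective on each $D_m$. So $Q_{n,r}$ is filtered by the modules $D_m/q^rD_m$ for $m=n,n-2,\dots$. By (i), each of these is filtered by $2r$ copies of $\bar D_m$, or by $r$ copies if $m=0$.
\end{proof}

\section{Logarithmic $L(1,0)$-modules}

Let $\cL=\cL^0\oplus\cL^1$ be the sum of the two irreducible integrable $\hat\g$-modules of level one. Their lowest spaces are $\C\one$ and $E_1$. Let $L(n)$ be the Sugawara operators, of central charge $1$. As a module for $G$ and the Virasoro algebra \cite{DG}, \cite{M2},
\begin{equation}\label{dual}
\cL=\bigoplus_{n\ge0}E_n\ot L_n.
\end{equation}
Each $\cL_{(j)}$ is a Fock module for the operators $h(n)$, of lowest weight $j^2/4$.

Let $R$ be a commutative algebra, $M$ an $R$-module and $X\in\g\ot R$. Since $[X(m),X(n)]=m(X,X)\delta_{m+n,0}$, the operators
\begin{equation}\label{deform}
L^X(n)=L(n)+X(n)+\tfrac12(X,X)\delta_{n,0}
\end{equation}
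define a Virasoro action of central charge $1$ on $\cL\ot M$.

\begin{definition}
For a $G$-equivariant $\C[\g]$-module $N$, let $F(N)=(\cL\ot N)^G$, with the Virasoro action given by the $G$-invariant operators $L^P(n)$.
\end{definition}

As a vector space $F(N)=\bigoplus_nL_n\ot N[n]$. Hence $F$ is exact and faithful, it commutes with direct sums, and $F(E_n)=L_n$. On $G$-invariants $a(0)$ acts as $-J_a$, so
\begin{equation}\label{nu}
L^P(0)=L(0)\ot1+1\ot C.
\end{equation}
By Lemma \ref{takiff}(iii), $C$ is locally nilpotent on objects of $\cT$. So for admissible $N$ the module $F(N)$ is logarithmic, and $\nu=F(C)$. The invariant form on $\cL$, for which $a(n)^*=-a(-n)$, gives a natural isomorphism $F(N)'\cong F(N^\vee)$.

\begin{proposition}\label{FD}
$F(\bar D_n)\cong V(n^2/4)$.
\end{proposition}

\begin{proof}
First let $N=E_n\oplus E_{n+2}$ be a $\tk$-module with $\m N=E_{n+2}$ and $\m^2N=0$. Let $u$ be the lowest weight vector of $F(N)$, and let $Z\in U(\Vir_{<0})$ produce the singular vector of level $n+1$ in $V(n^2/4)$. We claim that $Zu\ne0$.

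The component of $a(m)$ from $E_n\ot L_n$ to $E_{n+2}\ot L_{n+2}$ has the form $\mu(a)\ot\phi(m)$, where $\mu:\g\ot E_n\to E_{n+2}$ is the projection. Hence on $F(N)=L_n\oplus L_{n+2}$ the off-diagonal part of $L^P(m)$ is a fixed nonzero multiple of $\phi(m)$. Let $w\in L_{n+2}$ be obtained by replacing one factor $L(-m)$ of $Z$ by $\phi(-m)$, summing over all ways of doing so, and applying the result to the lowest vector of $L_n$. Then $Zu$ is a nonzero multiple of $w$.

Now let $L^{\lambda h}(m)$ act on $\cL_{(n)}=L_n\oplus L_{n+2}\oplus\cdots$. The lowest weight is $\eta=(n/2+\lambda)^2$. Consider the matrix of the map $V(\eta)\to\cL_{(n)}$ at level $n+1$, in bases independent of $\lambda$. Take $Z$ as the last column, and take a basis of $L_n$ at this level followed by the lowest vector of $L_{n+2}$ as the rows. The last row and the last column vanish at $\lambda=0$, and the linear term of the corner entry is a multiple of $w$. If $w=0$, the determinant is therefore $O(\lambda^2)$.

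The contravariant form of the Fock module does not depend on $\lambda$. So the Kac determinant at level $n+1$ is a constant times the square of this determinant, and would be $O(\lambda^4)$. But up to a nonzero constant it equals \cite{KR}
$$\prod_{r,s\ge1,\ rs\le n+1}\bigl(\eta-(r-s)^2/4\bigr)^{\pi(n+1-rs)},$$
where $\pi$ is the partition function. This vanishes to order exactly two at $\lambda=0$, which proves the claim.

Put $F^k=F(\m^k\bar D_n)$. Then $F^k/F^{k+1}=L_{n+2k}$, and the lowest space of $F^k$ is spanned by one vector $u_k$. By the claim for $F^k/F^{k+2}$, the vector $u_{k+1}$ lies in $U(\Vir)u_k$. The lowest weights of the $F^k$ tend to infinity, so $u_0$ generates $F(\bar D_n)$. This module has the character of $V(n^2/4)$, and the result follows.
\end{proof}

For $\sigma\notin\frac12\Z$, let $\mathcal U_\sigma$ be the category of finite-dimensional $\C[L(0)]$-modules with the single eigenvalue $\sigma^2$. On $U\in\mathcal U_\sigma$, let $S$ be the square root of $L(0)$ with eigenvalue $\sigma$. For each $j\in\Z$ there is a natural isomorphism
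\begin{equation}\label{fock}
V(U)\cong\cL_{(j)}\ot U,\quad\text{with the action }L^{(S-j/2)h}(n).
\end{equation}
Indeed, $L(0)$ acts on the lowest space of the right side as $S^2$. The induced map is bijective for $\dim U=1$ by irreducibility and characters, and hence for all $U$.

\begin{definition}
A logarithmic module $W$ is \emph{basic} if it is of one of the following two kinds.
\begin{itemize}
\item[(1)] $W=F(N)$ with $N\in\cT^\ve$ admissible. We call $W$ \emph{degenerate} of \emph{exponent} $\sigma=\ve/2$. We put $\Wh(W)=N\ot_{\C[\g]}\C[q]$, where $P$ is specialized to $e+qf$.
\item[(2)] $W=V(U)$ with $U\in\mathcal U_\sigma$. We call $W$ \emph{generic} of \emph{exponent} $\sigma$, and put $\Wh(W)=U$.
\end{itemize}
\end{definition}

Theorem \ref{equiv} will show that every logarithmic module is a direct sum of basic ones.

\section{Gauge transformations}

Let $R$ be a commutative algebra. For $X=\sum X_nt^n\in\g\ot R((t))$ put $J[X]=\sum X_n(n)$. On $\cL\ot R$ we have
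$$[J[X],J[Y]]=J[[X,Y]]+\Res(dX,Y),\qquad[J[X],T[\xi]]=J[\xi X].$$
For a form $A\in\g\ot R((t))dt$ define
$$T^A[\xi]=T[\xi]+J[A(\xi)]+\tfrac12\Res(A(\xi),A).$$
For $A=X\,dt/t$ with $X$ constant, these are the operators \eqref{deform}. Gauge transformations act by $g\cdot A=gAg^{-1}+dg\,g^{-1}$. We lift two kinds of them to invertible operators $\hat g$ on $\cL\ot R$.

If $g=e^X$ with $X$ in $\g\ot tR[[t]]$, in $Re$ or in $Rf$, then $J[X]$ is locally nilpotent, and we put $\hat g=e^{J[X]}$.

For $\tau=t^{h/2}$, let $\hat\tau$ be the spectral flow operator. It exchanges $\cL^0$ and $\cL^1$, and conjugation by it sends $e(n)$, $f(n)$, $h(n)$, $L(n)$ to
$$e(n+1),\quad f(n-1),\quad h(n)+\delta_{n,0},\quad L^{h/2}(n).$$
We normalize it by $\hat\tau\one=v_-$ and $\hat\tau v_+=\one$. Then $\hat\tau v_-=f(-1)\one$.

A product of such transformations is lifted to the product of the lifts.

\begin{lemma}\label{gauge}
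$\hat g\,T^A[\xi]\,\hat g^{-1}=T^{g\cdot A}[\xi]$.
\end{lemma}

\begin{proof}
For $g=\tau$ this follows directly from the conjugation formulas. Let $g=e^X$. Then
$$[J[X],T^A[\xi]]=J[\xi X+[X,A(\xi)]]+\Res(dX,A(\xi)).$$
Since $(A(\xi),[X,A])=0$, this is the derivative of $T^A[\xi]$ with respect to $A$ in the direction $dX+[X,A]$. The form $A_s=e^{sX}\cdot A$ satisfies $\partial_sA_s=dX+[X,A_s]$. Hence $e^{-sJ[X]}T^{A_s}[\xi]e^{sJ[X]}$, which is polynomial in $s$ on each vector, is constant.
\end{proof}

\begin{lemma}\label{normal}
Let $A=\sum_{m\ge0}A_mt^m\,dt/t$, and suppose that $m^2-2(A_0,A_0)$ is invertible in $R$ for all $m\ge1$. Then $A=\gamma\cdot(A_0\,dt/t)$ for a unique $\gamma\in\exp(\g\ot tR[[t]])$.
\end{lemma}

\begin{proof}
Write $\gamma=\sum\gamma_mt^m$ with $\gamma_0=1$. The equation reads $(m-\mathrm{ad}\,A_0)\gamma_m=\sum_{j<m}A_{m-j}\gamma_j$. On $2\times2$ matrices, $m-\mathrm{ad}\,A_0$ has determinant $m^2(m^2-2(A_0,A_0))$, so there is a unique solution. Taking traces gives $\det\gamma=1$, so $\log\gamma$ is traceless.
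\end{proof}

The level one intertwining operators \cite{TK}, \cite{DL} give a $G$-invariant form $B$ on $\cL^{\ot3}$ such that
\begin{equation}\label{ward}
B\circ\sum_iJ_i[X]=0,\qquad B\circ\sum_iT_i[\xi]=0
\end{equation}
for $X\in\g\ot\C[z^{\pm1},(z-1)^{-1}]$ and $\xi\in\mathfrak v$. It is nonzero on $\cL^{\ve_1}\ot\cL^{\ve_2}\ot\cL^{\ve_3}$ exactly when $\sum\ve_i$ is even, and then it is nonzero on the lowest spaces. The next lemma is well known (cf.\ \cite{DG}, \cite{M2}).

\begin{lemma}\label{inj}
If $0\ne w\in\cL^{\ve_1}\ot\cL^{\ve_2}$, then $B(w\ot\cL)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{ward}, the vectors $w$ with $B(w\ot\cL)=0$ form a proper subspace stable under all $J_1[X]+J_2[X]$. The expansions of $X$ at $1$ and $0$ can be prescribed independently to any finite order. So this subspace is a submodule of the irreducible $\hat\g\oplus\hat\g$-module $\cL^{\ve_1}\ot\cL^{\ve_2}$, and it is zero.
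\end{proof}

\begin{proposition}\label{construct}
Let $A\in\g\ot R[z^{\pm1},(z-1)^{-1}]dz$. Suppose that the expansion of $A$ at $z_i$ is $g_i\cdot(X_i\,dt/t)$, where $X_i\in\g\ot R$ and $g_i$ is a product of transformations as above. Let $M$ be an $R$-module, and let $\mathfrak v$ act on $\cL^{\ot3}\ot M$ through the operators $L^{X_i}(n)$ on the $i$-th factor. Then
$$B\circ(\hat g_1\ot\hat g_2\ot\hat g_3):\cL^{\ot3}\ot M\to M$$
vanishes on the image of $\mathfrak v$.
\end{proposition}

\begin{proof}
By \eqref{ward} and the residue theorem, $B\circ\sum_iT_i^A[\xi]=0$. Now apply Lemma \ref{gauge}.
\end{proof}

\section{Logarithmic intertwining operators among $L(1,0)$-modules}

In this section each variable of $H$ ranges over a category $\cT^\ve$, through $F$, or over a category $\mathcal U_\sigma$, through $V$. The \emph{test objects} are the modules $Q_{n,r}$, of \emph{size} $r(n+1)$, and all $U\in\mathcal U_\sigma$, of size $\dim U$.

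\begin{lemma}\label{compare}
Let $K$ be a functor of the same three variables which, in each of them, is right exact and commutes with direct sums. Let $\Phi:H\to K$ be a natural transformation.

{\rm(i)} Surjectivity of $\Phi$ is inherited by extensions in each variable.

{\rm(ii)} Suppose that on every triple of test objects $\Phi$ is surjective and $\dim K$ is at least the product of the sizes. Then $\Phi$ is an isomorphism.
\end{lemma}

\begin{proof}
Part (i) follows from right exactness. By Lemma \ref{takiff}(iii), Proposition \ref{FD} and Lemma \ref{verma}(i), the dimension of $H$ on test objects is at most the product of the sizes. So in (ii), $\Phi$ is bijective on test objects. Presentations extend this to all objects, one variable at a time.
\end{proof}

Call a triple of basic modules \emph{resonant} if their exponents satisfy $\sigma_1\pm\sigma_2\pm\sigma_3\in\Z$ for some choice of signs. If two members of a resonant triple are degenerate, so is the third. Up to a permutation, the following cases therefore cover all triples.

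\begin{theorem}\label{main}
Let $W_1,W_2,W_3$ be basic modules, with $W_i=F(N_i)$ or $W_i=V(U_i)$. Then $I\binom{W_3'}{W_1\,W_2}\cong K^*$, naturally in the $N_i$ and $U_i$, where $K$ is as follows.
\begin{itemize}
\item[(a)] If the triple is resonant and all $W_i$ are degenerate, then
$$K=(N_1\ot N_2\ot N_3)/\tk(N_1\ot N_2\ot N_3).$$
\item[(b)] If the triple is resonant and only $W_1$ is degenerate, choose the signs of $\sigma_2,\sigma_3$ so that $s=2(\sigma_2+\sigma_3)$ is an integer with the parity of $N_1$. Then $K$ is the cokernel of $p+S_2+S_3-s/2$ on $(N_1)_{(s)}\ot U_2\ot U_3$.
\item[(c)] If the triple is not resonant, or if all $W_i$ are generic, then
$$K=\Wh(W_1)\ot\Wh(W_2)\ot\Wh(W_3).$$
\end{itemize}
\end{theorem}

By naturality, $\nu_i$ acts on $K$ through $C$ on $N_i$, or through $L(0)-\sigma_i^2$ on $U_i$. So Proposition \ref{blocks} also gives the depth of every operator.

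\begin{proof}
We show that $H\cong K$. In each case we construct $\Phi:H\to K$ from Proposition \ref{construct} and check the hypotheses of Lemma \ref{compare}(ii). The data $R$, $A$, $g_i$ will not depend on the modules, so $\Phi$ will be natural.

\smallskip
\emph{Case} (a). Here the sum of the parities is even. Let $P_i$ and $q_i$ denote $P$ and $q$ in the $i$-th factor. Let $R$ be the algebra of functions on $\{P_1+P_2+P_3=0\}\subset\g^3$, with all $m^2-4q_i$, $m\ge1$, inverted. It acts on the quotient $M$ of $N_1\ot N_2\ot N_3$ by the components of $P_1+P_2+P_3$, and $K=M/\g M$. Take
$$A=P_1\frac{dz}{z-1}+P_2\frac{dz}z.$$
This form has a simple pole with residue $P_i$ at $z_i$. Lemma \ref{normal} supplies $g_i$ with $X_i=P_i$. We define $\Phi$ by
$$\bigotimes_iF(N_i)\longrightarrow\cL^{\ot3}\ot M\xrightarrow{\ B\circ(\hat g_1\ot\hat g_2\ot\hat g_3)\ }M\longrightarrow K.$$

If $N_i=E_{n_i}$, then every $\hat g_i$ acts as $1$. In this case $K$ is one-dimensional if $E_{n_3}\subset E_{n_1}\ot E_{n_2}$, and zero otherwise. Applying Lemma \ref{inj} to a vector in such a copy of $E_{n_3}$ and using \eqref{dual}, we see that $\Phi$ is onto. By Lemma \ref{compare}(i) it is onto for all finite-dimensional $N_i$.

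Now let $N_i=Q_{n_i,r_i}$ and $E=\bigotimes E_{n_i}$. Then $K$ is the quotient of $(\C[\g^2]\ot E)^G$ by the three elements $q_i^{r_i}$. By classical invariant theory, this module of covariants is finitely generated over the polynomial ring $\C[\g^2]^G=\C[q_1,q_2,q_3]$. A generic pair in $\g^2$ has a closed orbit with stabilizer $\{\pm1\}$, which acts trivially on $E$. So the rank of the module is $\dim E$. Its rank over $\C[q_1^{r_1},q_2^{r_2},q_3^{r_3}]$ is then $\prod r_i(n_i+1)$, and
$$\prod_ir_i(n_i+1)\le\dim K<\infty.$$
Since $K$ is graded and finite-dimensional, it does not change when each $N_i$ is replaced by $N_i/\m^kN_i$ with $k$ large. As $H$ preserves surjections, $\Phi$ is onto.

\smallskip
\emph{Case} (b). Let $R=\C[\g][\lambda_2,\lambda_3]/(p+\lambda_2+\lambda_3)$, with all $\lambda_i$, $m^2-4\lambda_i^2$ and $m^2-4q$ inverted ($m\ge1$). Put $\lambda_2=S_2$ and $\lambda_3=S_3-s/2$. Then $R$ acts on the cokernel $M$ of $p+\lambda_2+\lambda_3$ on $N_1\ot U_2\ot U_3$, and $K$ is the component of $M$ of $J_h$-weight $s$. Take
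$$A=P\frac{dz}{z-1}+(\lambda_2h-P_+e)\frac{dz}z.$$
Its residues at $0$ and $\infty$ are
$$\lambda_2h-P_+e=\Ad\exp\Bigl(\frac{P_+e}{2\lambda_2}\Bigr)\lambda_2h,\qquad\lambda_3h-P_-f=\Ad\exp\Bigl(-\frac{P_-f}{2\lambda_3}\Bigr)\lambda_3h.$$
By Lemma \ref{normal}, Proposition \ref{construct} applies with $X_1=P$, $X_2=\lambda_2h$, $X_3=\lambda_3h$. By \eqref{fock}, $W_2=\cL_{(0)}\ot U_2$ and $W_3=\cL_{(s)}\ot U_3$. We obtain a map $H\to M$, and $\Phi$ is its projection to $K$.

Suppose that $N_1=E_n$, $\dim U_i=1$ and $K\ne0$, so that $K=(E_n)_{(s)}$. Then $\hat g_2=\hat g_3=1$, and $\hat g_1$ commutes with $h(0)$. The map $\Phi$ is $B(\hat g_1w_1\ot w_2\ot w_3)$, for $w_1\in L_n\subset\cL_{(-s)}$, $w_2\in\cL_{(0)}$ and $w_3\in\cL_{(s)}$. It is nonzero by Lemma \ref{inj} and $h$-invariance. Hence $\Phi$ is onto whenever $N_1$ is finite-dimensional.

Let $N_1=Q_{n,r}$. Each nonzero weight space of $\C[\g]$ is free of rank one over $\C[p,P_+P_-]=\C[p,q]$. So $(N_1)_{(s)}$ is a graded free $\C[p]$-module of rank $r(n+1)$, and $\dim K$ is the product of the sizes. Moreover, $p$ is nilpotent on $K$, because $\lambda_2+\lambda_3$ is. Thus $K$ does not change when $N_1$ is replaced by $N_1/\m^kN_1$ with $k$ large, and $\Phi$ is onto.

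\smallskip
\emph{Case} (c). Three generic modules are covered by Lemma \ref{verma}(i), so assume that the triple is not resonant. For degenerate $W_i$, let $\ve_i$ be the parity. For generic $W_i$, choose $\ve_i\in\{0,1\}$ so that $\sum\ve_i$ is odd. If all $W_i$ are degenerate, the sum is odd by nonresonance.

Put $X_i=e+q_if$. We define natural Virasoro maps
$$\iota_i:W_i\to\cL\ot\Wh(W_i),$$
where the target carries the action $L^{X_i}(n)$. For degenerate $W_i$, the map is induced by $N_i\to\Wh(W_i)$. For generic $W_i$, put $\lambda_i=S_i-\ve_i/2$ and let $q_i$ act as $\lambda_i^2$. Send $u\in U_i$ to $\one\ot u$ if $\ve_i=0$, and to $(v_++\lambda_iv_-)\ot u$ if $\ve_i=1$. Since $v_++\lambda_iv_-$ is an eigenvector of $X_i$ with eigenvalue $\lambda_i$, the operator $L^{X_i}(0)$ acts as $S_i^2$ in both cases. So the map extends to $V(U_i)$.

Let $R=\C[q_1,q_2,q_3]$, with all $m^2-4q_i$ inverted, and let $M=K$. Take
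$$A=\bigl(e+\rho(z)f\bigr)\frac{dz}{z(z-1)},\qquad\rho(z)=q_1z+q_2(1-z)+(q_3-\tfrac14)z(z-1).$$
Let $\kappa=\mathrm{diag}(\sqrt{-1},-\sqrt{-1})\in G$. The residue of $A$ at $1$ is $X_1$, and its residue at $0$ is $-X_2=\Ad(\kappa)X_2$. At infinity,
$$\tau^{-1}\cdot A=-\bigl(t^{-1}e+t\rho(1/t)f\bigr)\frac{dt}{1-t}-\frac h2\,\frac{dt}t.$$
This has a simple pole with residue
$$-e-\tfrac12h-(q_3-\tfrac14)f=\Ad\bigl(\kappa\exp(f/2)\bigr)X_3.$$
So Proposition \ref{construct} applies with
$$g_1=\gamma_1,\qquad g_2=\gamma_2\kappa,\qquad g_3=\tau\gamma_3\kappa\exp(f/2),$$
where the $\gamma_i$ come from Lemma \ref{normal}. Composing with the $\iota_i$ defines $\Phi$.

We have $\Wh(F(Q_{n,r}))=\C[q]/(q^r)\ot E_n$, on which $y$ acts as $e+qf$. Hence on test objects $\dim K$ is the product of the sizes. Also, $\Wh(F(\bar D_n))$ is a quotient of the line $E_n/eE_n$, and equals it for $n\le1$. By Lemmas \ref{takiff}(iii) and \ref{compare}(i), it remains to show that $\Phi\ne0$ when each variable is some $\bar D_n$ or is one-dimensional.

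In this situation all three modules are Verma modules. By Lemma \ref{verma}(ii) and nonresonance, the map $\bar D_{n+2}\to\bar D_n$ induces a surjection on $H$. By naturality, if $\Phi\neq0$ for $\bar D_n$, then $\Phi\ne0$ for $\bar D_{n+2}$. We may therefore assume that each degenerate variable is $\bar D_{\ve_i}$.

Evaluate $\Phi$ on the lowest weight vectors, and put $\lambda_i=\sigma_i-\ve_i/2$ for all $i$. The map $\iota_i$ sends the lowest vector to $\one$ if $\ve_i=0$, and to $v_++\lambda_iv_-$ if $\ve_i=1$. The $\hat\gamma_i$ fix the lowest spaces of $\cL^0$ and $\cL^1$. Up to nonzero scalars, the images under $\hat g_i\iota_i$ are thus
$$\begin{array}{c|ccc}
&i=1&i=2&i=3\\\hline
\ve_i=0&\one&\one&v_-\\
\ve_i=1&v_++\lambda_1v_-&v_+-\lambda_2v_-&\one-\sigma_3f(-1)\one.
\end{array}$$
If exactly one $\ve_i$ is $1$, the value of $B$ is $B(v_+,\one,v_-)$, $B(\one,v_+,v_-)$ or $B(\one,\one,\one)$, and these are nonzero.

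Suppose that all $\ve_i$ are $1$, and put $b=B(v_+,v_-,\one)=-B(v_-,v_+,\one)\ne0$. Equation \eqref{ward} with $X=zf$ gives $B(v_+,v_+,f(-1)\one)=b$. The value of $B$ is therefore
$$-b(\lambda_1+\lambda_2+\sigma_3)=-b(\sigma_1+\sigma_2+\sigma_3-1),$$
which is nonzero by nonresonance.
\end{proof}

\section{Classification of logarithmic $L(1,0)$-modules}

\begin{lemma}\label{full}
If $N_1,N_2\in\cT$ and $N_2$ is admissible, then $F$ induces a bijection $\Hom_\tk(N_1,N_2)\to\Hom_{\Vir}(F(N_1),F(N_2))$.
\end{lemma}

\begin{proof}
Using presentations, we may take $N_1=Q_{n,r}$. Both sides vanish for opposite parities, so assume that the parities agree. The right side is $I\binom{F(N_2)}{L_0\ F(N_1)}$. By Theorem \ref{main}(a) for $(E_0,N_1,N_2^\vee)$, it has the same finite dimension as the left side. Since $F$ is faithful, the map is bijective.
\end{proof}

We now construct modules that behave like projective covers. Let $\cG$ be the abelian category of $\C$-graded Virasoro modules of central charge $1$, equipped with a commuting action of $\C[[\nu]]$ of degree zero such that $L(0)=\eta+\nu$ in degree $\eta$. Logarithmic modules form a full subcategory of $\cG$. Let $\hat V(\eta)\in\cG$ be induced from $\C[[\nu]]$ placed in degree $\eta$.

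Put $\hat Q_n=\C[[q]]\ot_{\C[q]}Q_n$, and define $\hat D_n$ in the same way. The graded pieces of $F(\hat Q_n)$ and $F(\hat D_n)$ are finite over $\C[[q]]$, and $C$ is nilpotent modulo $q$. By \eqref{nu}, these modules lie in $\cG$, with $\nu=C$.

On $\hat D_n$ we have $C=y^2/n^2-y$ for $n\ge1$, and $C=q$ for $n=0$. By Lemma \ref{takiff}(i), the graded pieces of $F(\hat D_n)$ are finite free $\C[[\nu]]$-modules, and the reduction modulo $\nu$ is $F(\bar D_n)$. Proposition \ref{FD} and Nakayama's lemma give $F(\hat D_n)\cong\hat V(n^2/4)$. So $F(\hat Q_n)$ has a finite filtration by modules $\hat V(m^2/4)$.

\begin{lemma}\label{proj}
Let $W$ be logarithmic.

{\rm(i)} Every morphism $F(\hat Q_n)\to W$ factors through some $F(Q_{n,r})$.

{\rm(ii)} If $\Pi=F(\hat Q_n)$, or $\Pi=\hat V(\eta)$ with $\eta$ generic, then $\Ext^1_\cG(\Pi,W)=0$.
\end{lemma}

\begin{proof}
The object $F(\hat Q_n)$ is finitely generated. So $\Hom_\cG(F(\hat Q_n),W)$ is a finite-dimensional $\C[[q]]$-module, and $q$ is nilpotent on it. This proves (i).

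For any $\eta$, an extension of $\hat V(\eta)$ by $W$ splits if the generator has a homogeneous singular lift. The obstruction is a homogeneous class in $H^1(\Vir_{>0},W)$. It vanishes if $W$ has no weights with real part less than $\mathrm{Re}\,\eta$. It also vanishes if $W$ is a contragredient Verma module, since Verma modules are free over $U(\Vir_{<0})$. Thus (ii) holds for contragredient Verma modules, which include the generic irreducible modules. It also holds if all weights of $W$ have real part greater than some constant $\eta_\Pi$.

Let $W=L_m$, and embed it in $V(m^2/4)'=F(\bar D_m^\vee)$. We must show that every morphism $\Pi\to F(\bar D_m^\vee/E_m)$ lifts to $F(\bar D_m^\vee)$. If $\Pi=\hat V(\eta)$, the morphism is zero, because the target has no generic irreducible subquotient. If $\Pi=F(\hat Q_n)$, then by (i) and Lemma \ref{full} it comes from a $\tk$-map $Q_n\to\bar D_m^\vee/E_m$. This map lifts to $\bar D_m^\vee$, since $\Hom_\tk(Q_n,\cdot)$ is exact on $\cT$, and the lift factors through some $Q_{n,r}$.

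Finally, any $W$ has a finite filtration in which each quotient is irreducible or has only weights of real part greater than $\eta_\Pi$. This follows by induction on the total dimension of the remaining weight spaces, using the submodule generated by a lowest $L(0)$-eigenvector and its maximal submodule. Hence (ii) holds for $W$.
\end{proof}

\begin{theorem}\label{equiv}
Every logarithmic module has the form
$$W\cong F(N)\oplus\bigoplus_{\eta\ \mathrm{generic}}V(U_\eta),$$
where $N\in\cT$ is admissible and $U_\eta$ is finite-dimensional with the single eigenvalue $\eta$. The functor $F$ is an equivalence from the admissible objects of $\cT$ to the logarithmic modules whose irreducible subquotients are all of the form $L_n$.
\end{theorem}

\begin{proof}
For the objects $\Pi$ of Lemma \ref{proj}, the functors $\Hom_\cG(\Pi,\cdot)$ are exact on logarithmic modules. Every irreducible module is a quotient of some $\Pi$. Hence $W$ is the sum of the images of all morphisms $\Pi\to W$. Let $W^0$ be the sum of the images of the $F(\hat Q_n)$, and let $W^\eta$ be the sum of the images of $\hat V(\eta)$ for generic $\eta$. These submodules have no irreducible subquotients in common, so their sum is direct.

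The module $W^\eta$ is generated by its lowest space $U_\eta$. The kernel of $V(U_\eta)\to W^\eta$ has no vector of weight $\eta$, and its only possible composition factor is $V(\eta)$. So it is zero.

By Lemma \ref{proj}(i), $W^0$ is a directed union of quotients of modules $F(Q)$, where $Q$ is a finite sum of modules $Q_{n,r}$. By the first paragraph, a submodule of $F(Q)$ is a sum of images of modules $F(Q_{n,r})$. By Lemma \ref{full} it therefore equals $F(Q')$ for a submodule $Q'\subset Q$. So $W^0$ is a directed union of modules $F(Q/Q')$. By Lemma \ref{full} again, the inclusions come from injective $\tk$-maps, and $W^0=F(N)$ for the direct limit $N$. The weight spaces of $W^0$ are finite-dimensional, so $N$ is admissible. The last assertion now follows from Lemma \ref{full}.
\end{proof}

Since $H$ commutes with direct sums, Theorems \ref{main} and \ref{equiv} determine $I\binom{W_3}{W_1\,W_2}$ for all logarithmic modules.

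\section{Hidden logarithmic intertwining operators of arbitrary depth}

Let $\Delta$ be the coproduct of $U(\tk)$, and put
$$\Theta=\Delta(C)-C\ot1-1\ot C=\sum_a\bigl(P_a\ot P_a-J_a\ot P_a-P_a\ot J_a\bigr).$$
This is a symmetric invariant element of $\tk\ot\tk$. Let $N_1,N_2,N_3$ be admissible. Theorem \ref{main}(a) for $(N_1,N_2,N_3^\vee)$ attaches to each $T\in\Hom_\tk(N_1\ot N_2,N_3)$ an operator $\cY_T$ of type $\binom{F(N_3)}{F(N_1)\,F(N_2)}$.

\begin{corollary}\label{fusion}
{\rm(i)} For $T\ne0$ we have $\depth\cY_T=\sup\{k:T\Theta^k\ne0\}$.

{\rm(ii)} If some $N_i$ is finite-dimensional, then $T\mapsto\cY_T$ is a bijection.

{\rm(iii)} Let $N_1$ be finite-dimensional and $W$ logarithmic. Every operator of type $\binom W{F(N_1)\,F(N_2)}$ equals $\varphi\circ\cY_{\mathrm{id}}$ for a unique module map $\varphi:F(N_1\ot N_2)\to W$. That is,
$$F(N_1)\boxtimes F(N_2)=F(N_1\ot N_2).$$
\end{corollary}

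\begin{proof}
Part (i) follows from \eqref{xdep}, \eqref{nu} and $CT=T\Delta(C)$. If $N$ is finite-dimensional, then $\Wh(F(N))=0$, because $P_+$ acts on it both nilpotently and as $1$. So nonresonant triples of basic summands contribute nothing, which gives (ii). In (iii), $N_1\ot N_2$ is an admissible object of $\cT$, and the generic summands of $W$ contribute nothing for the same reason. By naturality $\cY_T=F(T)\circ\cY_{\mathrm{id}}$, so (iii) follows from (ii) and Theorem \ref{equiv}.
\end{proof}

By \cite{CJORY}, $\cO_1$ consists of the modules of finite length with composition factors $L_n$. By Theorem \ref{equiv}, these are the $F(N)$ with $N$ finite-dimensional. Recall that the Loewy length of a module is the least length of a filtration with semisimple quotients.

\begin{theorem}\label{depththm}
Let $\ell_1,\ell_2\ge1$ and $d=\ell_1+\ell_2-2$.

{\rm(i)} If $W_1,W_2\in\cO_1$ have Loewy lengths $\ell_1,\ell_2$ and $W$ is logarithmic, then every operator of type $\binom W{W_1\,W_2}$ has depth at most $d$.

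{\rm(ii)} Let $n_1\ge\ell_2-1$ and $n_2\ge\ell_1-1$, and consider the ordinary modules
$$W_i=V(n_i^2/4)\big/V((n_i+2\ell_i)^2/4),$$
of Loewy length $\ell_i$. Then there are operators of type $\binom{W_1\boxtimes W_2}{W_1\ W_2}$ of each depth $0,1,\dots,d$. Those of positive depth are hidden.
\end{theorem}

\begin{proof}
(i) Write $W_i=F(N_i)$, so that $\m^{\ell_i}N_i=0$. The image of $\Theta^k$ lies in $\sum_{j}\m^jN_1\ot\m^{k-j}N_2$, which is zero for $k>d$. Now apply Corollary \ref{fusion}.

(ii) Here $N_i=\bar D_{n_i}/\m^{\ell_i}\bar D_{n_i}$. It suffices to show that $\Theta^d\ne0$ on $N_1\ot N_2$, since $T=\Theta^j$ then gives depth $d-j$. As $C$ kills $N_i$, we have $\Theta=\Delta(q)-\Delta(y)$. These two terms have degrees two and one, and the top degree of $N_1\ot N_2$ is $d$. So for $v\in E_{n_1}\ot E_{n_2}$ of degree zero,
$$\Theta^dv=(-\Delta(y))^dv=(-1)^d(P_1+P_2)^dv.$$
Here $P_1+P_2\in\g\ot\C[\g^2]$ acts through the diagonal action of $\g$ on $E_{n_1}\ot E_{n_2}$.

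Substitute $P_1=\alpha e$ and $P_2=\beta f$, and take the coefficient of $v_-^{n_1}\ot v_+^{n_2}$. This defines a linear map
$$N_1\ot N_2\to\C[\alpha,\beta]/(\alpha^{\ell_1},\beta^{\ell_2}).$$
Indeed, at $P=\alpha e$ we have $q=0$, while the images of $y$ and of $Q_{n_1-2}$ consist of multiples of $v_+$. The second factor is similar. Now take
$$v=v_+^{\ell_2-1}v_-^{n_1-\ell_2+1}\ot v_-^{\ell_1-1}v_+^{n_2-\ell_1+1}.$$
In the monomial basis, $e$ and $f$ have nonnegative matrix entries. The vector $e^{\ell_1-1}f^{\ell_2-1}v$ contains $v_-^{n_1}\ot v_+^{n_2}$ with positive coefficient. Hence the image of $(P_1+P_2)^dv$ is a positive multiple of $\alpha^{\ell_1-1}\beta^{\ell_2-1}$, and $\Theta^dv\ne0$.
\end{proof}

\begin{remark}
The hidden operators of \cite{M3} have depth one. They are defined on pairs of modules $W_2(1,m^2)$, which have Loewy length two and map onto $V(m^2)/V((m+2)^2)$. By Theorem \ref{depththm}, for $m,n\ge1$ the universal operator on $W_2(1,m^2)\ot W_2(1,n^2)$ has depth exactly two.
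\end{remark}

\section{The braided tensor category of $C_1$-cofinite modules}

The \emph{Drinfeld category} of $(\tk,\Theta)$ is the category of finite-dimensional $\tk$-modules with the usual tensor product, the braiding $\mathrm{flip}\circ e^{\pi i\Theta}$, and the corresponding Knizhnik--Zamolodchikov associator $\Psi_{KZ}$ \cite{Dr}. The associator is a series in $\Theta_{12}$ and $\Theta_{23}$ with constant term $1$. On each triple of modules it is a finite sum. Let $\mathcal D$ be obtained by multiplying the associator and the braiding by the abelian $3$-cocycle
\begin{equation}\label{semion}
(-1)^{\ve_1\ve_2\ve_3},\qquad i^{\ve_1\ve_2},
\end{equation}
where the $\ve_j\in\{0,1\}$ are the parities.

Finite-dimensional $\tk$-modules are the representations of the algebraic group $\Gamma=SL_2(\C[\delta]/(\delta^2))=G\ltimes\g$. For an augmented commutative algebra $\mathcal A$, let $\mathsf B(\mathcal A)$ be the bar complex. Its terms are $\mathcal A^{\ot n}$, and it computes $\mathrm{Tor}^{\mathcal A}(\C,\C)$. We augment $\C[\Gamma]$ at the identity and let $\tk$ act by conjugation.

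Call a natural $\tk$-linear endomorphism of $N_1\ot\cdots\ot N_n$ an \emph{$n$-cochain}. Equivalently, it is an invariant functional on $\C[\Gamma]^{\ot n}$. So cochains form the complex dual to the coinvariants $\mathsf B(\C[\Gamma])_\tk$. For instance,
$$\partial\chi=\chi^{2,3}-\chi^{12,3}+\chi^{1,23}-\chi^{1,2}$$
for a $2$-cochain $\chi$. Since $\Gamma$ is not reductive, the next lemma needs an argument.

\begin{lemma}\label{DY}
A $3$-cocycle $\psi$ whose antisymmetrization $\Alt\psi$ is zero is a coboundary.
\end{lemma}

\begin{proof}
By the Hochschild--Kostant--Rosenberg theorem, $H_3(\mathsf B(\C[\Gamma]))$ is spanned by antisymmetric tensors, and $\psi$ vanishes on these. It is thus enough to prove, for $\mathcal A=\C[\Gamma]$, that
\begin{equation}\label{onto}
H_*(\mathsf B(\mathcal A))\to H_*(\mathsf B(\mathcal A)_\tk)\quad\text{is surjective}.
\end{equation}
This holds for $\mathcal A=\C[\tk]$. Indeed, that bar complex splits $GL(\tk)$-equivariantly into its homology and a contractible complex.

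Next, neither side of \eqref{onto} changes if we invert an invariant $u\in\mathcal A$ of augmentation $1$. To see this, consider the simplicial rings $Z=\mathsf B(\C[u])$ and $Z'=\mathsf B(\C[u^{\pm1}])$. The map $Z\to Z'$ is a quasi-isomorphism and is flat in each degree. Hence $Y\to Y\ot_ZZ'$ is a quasi-isomorphism for every simplicial $Z$-module $Y$ \cite[II.6]{Q}. Apply this to $Y=\mathsf B(\mathcal A)$ and to $Y=\mathsf B(\mathcal A)_\tk$.

Finally, the Cayley map $\gamma\mapsto X=(\gamma-1)(\gamma+1)^{-1}$ is an equivariant isomorphism
$$\{\gamma\in\Gamma:2+\mathrm{tr}\,\gamma_0\ne0\}\cong\{X\in\tk:1+\det X_0\ne0\},$$
where the subscript $0$ denotes reduction modulo $\delta$. It sends $1$ to $0$, and both open sets are defined by inverting an invariant. So \eqref{onto} passes from $\C[\tk]$ to $\C[\Gamma]$.
\end{proof}

\begin{theorem}\label{braided}
The functor $F$ admits the structure of a braided tensor equivalence $\mathcal D\to\cO_1$. The twist $e^{2\pi iL(0)}$ corresponds to $i^\ve e^{2\pi iC}$.
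\end{theorem}

\begin{proof}
The formula for the twist follows from \eqref{nu}. By Theorem \ref{equiv} and Corollary \ref{fusion}(iii), we can transport the associator and braiding of $\cO_1$ to finite-dimensional $\tk$-modules with the usual tensor product.

On semisimple modules all $\hat g_i$ are trivial, so $\cY_{\mathrm{id}}$ is the restriction of the level one intertwining operator defined by $B$. For a suitable normalization of $B$, the associativity and skew-symmetry constants of the level one operators are \eqref{semion} (\cite{DL}, \cite[Example 4.12]{Mc1}). Divide by \eqref{semion}. We obtain an associator $\Psi$ and a braiding $\mathrm{flip}\circ\mathcal R$, which satisfy the pentagon and hexagon identities, with $\Psi=1$ and $\mathcal R=1$ on semisimple modules.

It remains to bring $(\Psi,\mathcal R)$ to $(\Psi_{KZ},e^{\pi i\Theta})$ by twisting with an invertible $2$-cochain. Grade $\C[\Gamma]=\C[G]\ot\C[\g]$ by the degree in $\g$. Then every cochain is a series of homogeneous cochains, and degrees add under composition. The cochains without a term of degree zero are those vanishing on semisimple modules. Only finitely many degrees act on given modules.

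The balancing identity for the twist gives $\mathcal R^{21}\mathcal R=e^{2\pi i\Theta}$. By its expression through $C$, the element $\Theta$ commutes with all $2$-cochains. So the unipotent square root $\chi=(\mathcal Re^{-\pi i\Theta})^{1/2}$ satisfies $\chi^{21}=\chi^{-1}$. Twisting by $\chi$ replaces $\mathcal R$ by $\chi^{21}\mathcal R\chi^{-1}=e^{\pi i\Theta}$.

Suppose now that $\mathcal R=e^{\pi i\Theta}$, and let $\psi$ be the lowest term of $\Psi-\Psi_{KZ}$, of degree $k\ge1$. Subtracting the pentagon identities and the hexagon identities for the two associators gives
$$\partial\psi=0,\qquad\psi^{312}-\psi^{132}+\psi^{123}=0.$$
Antisymmetrizing the second equation gives $\Alt\psi=0$. Adding to it its image under $1\leftrightarrow3$ gives $\psi^{321}=-\psi$. By Lemma \ref{DY}, $\psi=\partial\chi_k$ for a $2$-cochain $\chi_k$ of degree $k$. Since $\partial(\chi_k^{21})=-(\partial\chi_k)^{321}=\psi$, we may take $\chi_k$ symmetric.

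Twisting by $1\pm\chi_k$ then preserves $\mathcal R$, and for the appropriate sign it removes $\psi$. We repeat this in increasing degrees. The product of the twists is finite on each pair of modules, and it gives the required tensor structure on $F$.
\end{proof}

\end{document}
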